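\documentclass[letterpaper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate[1]{label={\alph*)}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\KKn}{KK_{\mathrm{nuc}}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\sh}{$*$-homomorphism}
\newcommand{\Hb}{{\mathcal{H}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\Pc}{{\mathcal{P}}}
\newcommand{\Otwo}{{\mathcal{O}_2}}
\newcommand{\eps}{\varepsilon}

\title[Prescribing states and representations]{Prescribing states and representations in the Kirchberg--Phillips theorem}
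\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Kirchberg--Phillips classification of embeddings so that it controls a given state $\rho$ on the codomain. Let $A$ be unital, separable and exact, and let $B$ be unital, simple and purely infinite. Every unital class in $\KKn(A,B)$ is induced by an embedding that pulls $\rho$ back to any prescribed strongly faithful state, and we classify these embeddings up to homotopy. For strongly faithful $\rho$, we also show that every unital, full, nuclear $*$-homomorphism $A\to\pi_\rho(B)''$ is unitarily equivalent to a map into $B$ itself, in any unital class. This gives a version of Bouwen and Gabe's classification of lifts in which the lifts take values in $B$ rather than in its sequence algebra.
\end{abstract}

\maketitle

\renewcommand*{\thedefn}{\Alph{defn}}

\section{Introduction}

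Kirchberg (\cite{Kirchberg}) and Phillips (\cite{Phillips}) showed that $K$-theory classifies the Kirchberg algebras satisfying the universal coefficient theorem (UCT). Behind this lies a classification of embeddings. In the form proved by Bouwen and Gabe (\cite[Theorem B]{BG}), total $K$-theory classifies the unital embeddings of a separable nuclear UCT algebra $A$ into a separable, simple, purely infinite algebra $B$, up to approximate unitary equivalence. A stronger form, due to Kirchberg and Gabe (\cite{Kirchberg}, \cite{Gabe}), allows $A$ to be exact, drops the UCT, and classifies nuclear embeddings by $\KKn(A,B)$.

These theorems do not say how an embedding sits relative to a given state on $B$. In the stably finite classification (\cite{CGSTW}), on the other hand, one can prescribe how traces pull back. We show that in the purely infinite setting one can prescribe the pull-back of a state, or the restriction of its GNS representation, exactly and independently of the $KK$-class.

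\subsection*{States and lifts}
For a state $\rho$ on $B$, let $\rho''$ be its normal extension to $\pi_\rho(B)''$. Following \cite{BG}, $\rho$ is \emph{strongly faithful} if both $\rho$ and $\rho''$ are faithful. Faithful traces and faithful KMS states are examples. To such a state, Bouwen and Gabe associate the reduced state-kernel extension
\begin{equation}
0\longrightarrow J_{B,\rho}\longrightarrow S_{B,\rho}\longrightarrow\pi_\rho(B)''\longrightarrow0,
\end{equation}
where $S_{B,\rho}\subseteq\ell^\infty(B)/c_0(B)$ consists of the sequences that converge $*$-strongly in $\pi_\rho(B)''$. Their classification of lifts (\cite[Theorem A]{BG}) concerns a separable nuclear $A$ and a unitizably full map $\theta:A\to\pi_\rho(B)''$. It says that $\theta$ lifts to $S_{B,\rho}$ in every compatible $KK$-class, and that two lifts with trivial difference in $KL(A,J_{B,\rho})$ are unitarily equivalent in the ultrapower $B_\omega$.

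Such a lift is a sequence of approximately multiplicative maps, which matches $\theta$ only in the limit. The intertwining argument of \cite{BG} that produces a \sh\ into $B$ retains neither $\theta$ nor the state $\rho''\circ\theta$.

\subsection*{Earlier work}
Representations that generate the \emph{same} von Neumann algebra have been compared by means of automorphisms. This was done by Kishimoto--Ozawa--Sakai (\cite{KOS}) for irreducible representations, and by Futamura--Kataoka--Kishimoto (\cite{FKK}) and Giordano--Ng (\cite{GN}) for, among others, type III representations of classes of nuclear \ca s. In our setting, the image of $\theta$ need not be weakly dense, and its weak closure need not be injective. For von Neumann algebra codomains, state-preserving embeddings were constructed by Kawahigashi--Ogata--St\o rmer (\cite{KOSt}). The difficulty here is to obtain exact identities while the image stays in a given \ca, which may be separable.

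\subsection*{The main results}
A class in $\KKn(A,B)$ is \emph{unital} if it maps $[1_A]_0$ to $[1_B]_0$. A \emph{spatial lift} of a \sh\ $\theta:A\to\pi_\rho(B)''$ is a pair $(\varphi,u)$, where $\varphi:A\to B$ is a unital, full, nuclear \sh\ and $u\in\pi_\rho(B)''$ is a unitary with
\begin{equation}
\pi_\rho(\varphi(a))=u\theta(a)u^*\quad(a\in A).
\end{equation}

\begin{thm}[Classification of spatial lifts]\label{intro:lifts}
Let $A$ be a unital, separable, exact \ca, $B$ a unital, simple, purely infinite \ca, and $\rho$ a strongly faithful state on $B$. Let $\theta:A\to\pi_\rho(B)''$ be a unital, full, nuclear \sh.
\begin{enumerate}
\item Existence: for every unital $\kappa\in\KKn(A,B)$, there is a spatial lift $(\varphi,u)$ of $\theta$ such that $\varphi$ induces $\kappa$. One can take $u$ in any strong neighborhood of $1$.
\item Uniqueness: two spatial lifts $(\varphi_1,u_1)$ and $(\varphi_2,u_2)$ induce the same class if and only if there is a norm-continuous path $(w_t)_{t\geq0}$ of unitaries in $B$ such that $\Ad(w_t)\circ\varphi_1\to\varphi_2$ in point-norm and $\pi_\rho(w_t)u_1\to u_2$ $*$-strongly.
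\end{enumerate}
\end{thm}

The conditions on $\theta$ are necessary, since $\pi_\rho\circ\varphi$ satisfies them. A unitizably full map from a nuclear algebra, as in \cite{BG}, is covered by passing to its unitization.

To compare with \cite[Theorem A]{BG}, lift $u$ to a unitary $W\in S_{B,\rho}$. Then $\Ad(W^*)\circ\varphi$ lifts $\theta$. Thus every unital class coming from $B$ is realized by a lift that is unitarily equivalent, inside $S_{B,\rho}$, to a map into $B$; no other class can have this property. By b), two such lifts with the same class in $\KKn(A,B)$ are conjugate by a unitary in $1+J_{B,\rho}$.

Our second theorem strengthens the classification of embeddings. Given states $\sigma$ on $A$ and $\rho$ on $B$, call $\varphi:A\to B$ \emph{state-preserving} if $\rho\circ\varphi=\sigma$. Let $G_{A,B}\subseteq K_1(B)$ be the subgroup consisting of the images of $[1_A]_0$ under the elements of $\KKn(A,SB)$.

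\begin{thm}[Classification of state-preserving embeddings]\label{intro:states}
Let $A$ be a unital, separable, exact \ca\ with a strongly faithful state $\sigma$. Let $B$ be a unital, simple, purely infinite \ca\ with an arbitrary state $\rho$.
\begin{enumerate}
\item Existence: every unital $\kappa\in\KKn(A,B)$ is induced by a state-preserving unital nuclear embedding.
\item Uniqueness: the inclusion of the state-preserving embeddings into the space of all unital nuclear embeddings is a weak homotopy equivalence, and they form a strong deformation retract if $B$ is separable. The state-preserving homotopy classes inducing $\kappa$ form a torsor over $K_1(B)/G_{A,B}$.
\end{enumerate}
In particular, two unital UCT Kirchberg algebras $A$ and $B$ with strongly faithful states are homotopy equivalent through state-preserving unital \sh s precisely when $(K_*(A),[1_A]_0)\cong(K_*(B),[1_B]_0)$.
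\end{thm}

If $A$ is nuclear and satisfies the UCT, part a) says that every unital morphism of total $K$-theory in \cite[Theorem B]{BG} is induced by a state-preserving embedding. When $\rho$ is strongly faithful, the condition on $\sigma$ is necessary. Homotopy cannot be replaced by approximate unitary equivalence through state-preserving unitaries, and homotopy equivalence cannot be replaced by isomorphism; see \S\ref{sec:corollaries}.

For $B=\Otwo$, we obtain two refinements of Kirchberg's embedding theorem (\cite{KP}).

\begin{cor}\label{intro:Otwo}
Let $A$ be a unital separable \ca.
\begin{enumerate}
\item Suppose $A$ is exact, $\sigma$ is a strongly faithful state on $A$, and $\rho$ is any state on $\Otwo$. Then there is a state-preserving unital embedding $A\to\Otwo$, unique up to homotopy through such embeddings.
\item Represent $\Otwo$ unitally on a separable Hilbert space, and suppose that $A\subseteq M:=\Otwo''$ unitally. There is a unitary $u\in M$ with $uAu^*\subseteq\Otwo$ if and only if $A$ is exact and each of its non-zero elements is full in $M$.
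\end{enumerate}
\end{cor}

The fullness condition in b) is automatic if $M$ is a type III factor. For an irreducible representation, it says that $A$ contains no non-zero compact operators.

We use the Kirchberg--Gabe theorem as an input and do not reprove it. The new part is to deform a given embedding along a path of unitaries until the desired identity holds in the limit (Theorems \ref{thm:lifts} and \ref{thm:states}). This requires only that $\pi_\rho(B)''$ be properly infinite. It therefore applies to stably finite algebras as well (Corollary \ref{cor:finite}), and it handles finitely many states at once. The main ingredients are a parametrized Voiculescu theorem, a rotation argument, and the existence of nuclear approximations that nearly preserve a strongly faithful state in the order sense.

\numberwithin{defn}{section}
\section{Preliminaries}

\subsection{Spaces of embeddings}
Throughout, $A$ is a non-zero, unital, separable, exact \ca\ and $B$ is a unital \ca. A \sh\ is \emph{full} if the image of each non-zero element generates the codomain as a closed ideal. Let $\Emb(A,B)$ be the space of unital, full, nuclear \sh s $A\to B$, with the point-norm topology. For simple $B$, these are the unital nuclear embeddings. Any \sh\ approximately unitarily equivalent to an element of $\Emb(A,B)$ belongs to $\Emb(A,B)$.

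Fix unitaries $a_1=1,a_2,\dots$ with dense linear span in $A$, and let $\F$ be the compact set $\{0\}\cup\{a_n/n,\,a_n^*/n\mid n\geq1\}$. For bounded linear maps $\Phi,\Psi$ on $A$, a unital \sh\ $\varphi$ on $A$ and an element $y$ of its codomain, put
\begin{equation}
d(\Phi,\Psi):=\max_{a\in\F}\|\Phi(a)-\Psi(a)\|,\qquad c_\varphi(y):=\max_{a\in\F}\|[y,\varphi(a)]\|.
\end{equation}
The metric $d$ induces the point-norm topology on completely positive (c.p.) maps, and it is complete on unital \sh s. The seminorm $c=c_\varphi$ satisfies $c(y^*)=c(y)$ and $c(yz)\leq c(y)\|z\|+\|y\|c(z)$. Also $c(e^{ih})\leq c(h)$ for self-adjoint $h$, and $c(u)=d(\Ad(u)\circ\varphi,\varphi)$ for unitary $u$. If $\theta,\theta'$ are unital \sh s and $v$ is an isometry, then expanding the square at each unitary $a_n$ and $a_n^*$ gives
\begin{equation}\label{eq:intertwine}
\max_{a\in\F}\|\theta(a)v-v\theta'(a)\|^2\leq2\,d(v^*\theta v,\theta').
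\end{equation}

From now on, $X$ denotes a separable metrizable space. Families indexed by $X$ are always continuous: in norm for vectors and operators, and for $d$ in the case of maps. A \emph{tolerance} is a continuous function $X\to(0,\infty)$.

\begin{rem}\label{rem:selection}
Let $C_x$ ($x\in X$) be convex subsets of a normed space. If every point has a neighborhood $U$ with $\bigcap_{x\in U}C_x\neq\emptyset$, then a partition of unity gives a continuous selection $y_x\in C_x$.
\end{rem}

\subsection{Classification by $KK$-theory}
We write $\KKn$ for Skandalis' nuclear $KK$-theory (\cite{Skandalis}), which agrees with $KK$ when either variable is nuclear. The following is contained in \cite[Theorems A and B, Corollary 9.8]{Gabe}.

\begin{thm}[Kirchberg, Gabe]\label{thm:KG}
Let $A$ be unital, separable and exact, and let $B$ be unital.
\begin{enumerate}
\item If $B$ contains a full, properly infinite projection, then every unital class in $\KKn(A,B)$ is induced by an element of $\Emb(A,B)$.
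\item If $B$ is simple and purely infinite, then two elements of $\Emb(A,B)$ induce the same class if and only if they are asymptotically unitarily equivalent.
\end{enumerate}
\end{thm}

\section{Approximately central unitaries}

\subsection{A parametrized Voiculescu theorem}
In this subsection, $M\subseteq B(\Hb)$ is a properly infinite von Neumann algebra. Fix isometries $r_1,r_2,\dots\in M$ with $\sum_nr_nr_n^*=1$. For a single map, results of the following kind are well known; see for instance \cite{CGNN} and \cite{LSS}. We need them for families.

\begin{lemma}\label{lem:propinf}
Every full projection in $M$ is equivalent to $1$. For every compact $Y\subseteq M$ and $\eps>0$, there are isometries $t,t'\in M$ with $\|t^*yt'\|<\eps$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Let $p_1,\dots,p_n$ be projections with $1\precsim p_1\oplus\dots\oplus p_n$. By comparison, there are central projections $z_j$ with sum $1$ such that $z_jp_i\precsim z_jp_j$ for all $i,j$. Then $z_j\precsim(z_jp_j)^{\oplus n}$. As $M$ has no finite summand, $z_jp_j$ is properly infinite or zero, and so $z_jp_j\sim z_j$. Taking all $p_j$ equal proves the first assertion.

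If $y=\sum_j\lambda_jp_j$ is self-adjoint with finite spectrum, we can thus write $\sum_jz_jp_j=rr^*$ for an isometry $r$, and $r^*yr=\sum_j\lambda_jz_j$ is central. Compression by an isometry preserves self-adjointness and does not increase the distance to the center. Treating real and imaginary parts of a finite net in $Y$ one at a time, we find an isometry $r$ such that $r^*Yr$ lies within $\eps/2$ of the center. Put $t:=rr_1$ and $t':=rr_2$.
\end{proof}

The estimate in the lemma survives when $t$ and $t'$ are multiplied on the right by further isometries. Hence the lemma can be applied repeatedly.

\begin{prop}\label{prop:voiculescu}
Let $\theta_x:A\to M$ be a family of unital full \sh s, $\Psi_x:A\to M$ a family of nuclear u.c.p.\ maps, and $\eps$ a tolerance on $X$. There is a family of isometries $v_x\in M$ with $d(v_x^*\theta_xv_x,\Psi_x)<\eps(x)$.
\end{prop}
\begin{proof}
Consider first a single pair $\theta,\Psi$ and a number $\eps>0$. We claim that there are finitely many $b_i,y_i\in M$ such that
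\begin{equation}\label{eq:vt}
v(t):=\sum_ib_ity_i\quad\text{satisfies}\quad d(v(t)^*\theta v(t),\Psi)<\eps\quad\text{for every isometry }t\in M.
\end{equation}
Approximate $\Psi$ by a composition of c.p.\ maps $A\to M_n\to M$. Factorize the Choi matrix of the second map, and apply the Krein--Milman theorem to the positive functional on $M_n(A)$ corresponding to the first. This approximates $\Psi$ by a finite sum
\begin{equation}
a\mapsto\sum_{k,i,j}f_k(a_{ki}^*aa_{kj})\,y_{ki}^*y_{kj},
\end{equation}
where the $f_k$ are pure states (possibly repeated), $a_{ki}\in A$ and $y_{ki}\in M$.

Let $\mathcal G$ be the union of the compact sets $a_{ki}^*\F a_{lj}$, and let $\eta>0$ be small. By excision (\cite[Proposition 2.2]{AAP}), there are positive $e_k\in A$ of norm one with $\|e_kae_k-f_k(a)e_k^2\|<\eta$ on $\mathcal G$. The spectral projection of $\theta(e_k)$ for $(1-\eta,1]$ is full, so it is the range of an isometry $s_k$. Then $s_k^*\theta(a)s_k$ is close to $f_k(a)1$ on $\mathcal G$. Multiplying the $s_k$ on the right by isometries from Lemma \ref{lem:propinf}, we can also make $s_k^*\theta(a)s_l$ small on $\mathcal G$ for $k\neq l$. For sufficiently small errors, the elements $b_{ki}:=\theta(a_{ki})s_k$ and $y_{ki}$ prove the claim.

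Now consider families, and assume $\eps\leq1$. Since $1\in\F$, it suffices to find $v_x$ that are not necessarily isometries: one then starts from a smaller tolerance and passes to $v_x|v_x|^{-1}$.

Every open cover of $X$ has a countable open refinement in which each set meets only finitely many others (\cite[\S5.3]{Engelking}). Choose such a cover $(U_j)_{j\geq1}$, possibly finite, with points $x_j\in U_j$ and numbers $\eps_j$, so that
\begin{equation}
\max\{d(\theta_x,\theta_{x_j}),\,d(\Psi_x,\Psi_{x_j})\}<\eps_j<\eps(x)/10\quad(x\in U_j).
\end{equation}
Let $v_j=v_j(t_j)$ be given by \eqref{eq:vt} for $\theta_{x_j},\Psi_{x_j},\eps_j$. We can choose the isometries $t_j$ so that
\begin{equation}
\|v_j^*\theta_{x_k}(a)v_l\|<2^{-j-l}\eps_k\quad(a\in\F)
\end{equation}
whenever $j\neq l$ and $U_j\cap U_k\cap U_l\neq\emptyset$. Indeed, apply Lemma \ref{lem:propinf} to each such pair $(j,l)$ in turn; each $t_j$ is modified only finitely many times.

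Let $(g_j)$ be a subordinate partition of unity, and put $v_x:=\sum_jg_j(x)^{1/2}v_j$. Fix $x\in U_k$ and write $\eta:=\eps(x)/10$. If $g_j(x)>0$, then $\|v_j\|^2\leq2$ and $d(\theta_{x_k},\theta_{x_j})<2\eta$, so $d(v_j^*\theta_{x_k}v_j,\Psi_x)<6\eta$. Adding the cross terms gives $d(v_x^*\theta_{x_k}v_x,\Psi_x)<7\eta$. In particular $\|v_x\|^2\leq2$, and therefore $d(v_x^*\theta_xv_x,\Psi_x)<9\eta$.
\end{proof}

\begin{cor}\label{cor:voiculescu}
The following hold.
\begin{enumerate}
\item Any two elements of $\Emb(A,M)$ are approximately unitarily equivalent.
\item Let $\theta_x\in\Emb(A,M)$ and $\xi_x^1,\dots,\xi_x^m\in\Hb$ be families, and let $\eps$ be a tolerance. There is a family of isometries $s_x\in M$ with $c_{\theta_x}(s_x)<\eps(x)$ and $\|s_x^*\xi_x^j\|<\eps(x)$ for all $j$.
\end{enumerate}
\end{cor}
\begin{proof}
For $\theta\in\Emb(A,M)$, the infinite repeat $\theta^\infty:=\sum_nr_n\theta(\cdot)r_n^*$ is nuclear, being the composition of $\theta$ with a \sh.

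a) Given $\theta_1$ and $\theta_2$, Proposition \ref{prop:voiculescu} and \eqref{eq:intertwine} give an isometry $v$ with $\theta_1v\approx v\theta_2^\infty$ on $\F$, to any accuracy. The isometries
\begin{equation}
s:=1-vv^*+v\Big(\sum_nr_{n+1}r_n^*\Big)v^*,\qquad t:=vr_1
\end{equation}
satisfy $ss^*+tt^*=1$, $\theta_1s\approx s\theta_1$ and $\theta_1t\approx t\theta_2$. Construct $s',t'$ in the same way with the two maps exchanged. Then $u:=t's^*+s't^*$ is a unitary with $u\theta_1\approx\theta_2u$.

b) Choose a family of isometries with $\|\theta_x(a)v_x-v_x\theta_x^\infty(a)\|<\eps(x)$ for $a\in\F$. The open sets
\begin{equation}
O_n:=\Big\{x\ \Big|\ \sum_{k\geq n}\|r_k^*v_x^*\xi_x^j\|^2<\eps(x)^2\text{ for all }j\Big\}
\end{equation}
cover $X$. Take a locally finite partition of unity $(g_n)$ subordinate to them, and put $s_x:=v_x\sum_ng_n(x)^{1/2}r_n$. The sum is an isometry intertwining $\theta_x$ and $\theta_x^\infty$, which gives the first estimate. The second follows from the Cauchy--Schwarz inequality, using the least $n$ with $g_n(x)>0$.
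\end{proof}

\subsection{Rotations}
Let $\rho$ be a state on $B$ such that $M:=\pi_\rho(B)''\subseteq B(\Hb_\rho)$ is properly infinite. We write $\bar b:=\pi_\rho(b)$ and $\bar\varphi:=\pi_\rho\circ\varphi$. The next lemma converts approximately central isometries in $M$ into approximately central unitaries in $B$. The idea of moving a vector by way of an orthogonal copy is taken from \cite[\S3]{KOS}. Once the rotation is fixed in $M$, finding its generator in $B$ is a convex problem, so it can be solved continuously.

\begin{lemma}\label{lem:rotation}
Let $\varphi_x\in\Emb(A,B)$, isometries $s_x,v_x\in M$ and vectors $\xi_x^1,\dots,\xi_x^m$ be families. Let $\delta,\eta$ be tolerances with
\begin{equation}
c_{\bar\varphi_x}(s_x)<\delta(x),\qquad c_{\bar\varphi_x}(v_x)<\delta(x),\qquad\|s_x^*\xi_x^j\|<\eta(x).
\end{equation}
Then there is a family of self-adjoint $h_x\in B$ with $c_{\varphi_x}(h_x)<8\delta(x)$ and
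\begin{equation}\label{eq:rotation}
\big\|e^{it\bar h_x}\xi_x^j-(\cos t)\xi_x^j-(\sin t)s_xv_x\xi_x^j\big\|<4\eta(x)\quad(0\leq t\leq\pi/2).
\end{equation}
\end{lemma}
\begin{proof}
We suppress $x$. Put $y:=sv(1-ss^*)$ and $k:=-i(y-y^*)$, so that $c_{\bar\varphi}(k)<8\delta$. Since $y^*y=1-ss^*$ and $yy^*\leq ss^*$, we have
\begin{equation}
e^{itk}\zeta=(\cos t)\zeta+(\sin t)sv\zeta\quad(\zeta\in(1-ss^*)\Hb_\rho).
\end{equation}
Thus \eqref{eq:rotation} holds for $k$ in place of $\bar h$, with error less than $3\eta$. In view of the identity
\begin{equation}
e^{it\bar h}-e^{itk}=i\int_0^te^{i(t-r)\bar h}(\bar h-k)e^{irk}\,\mathrm dr,
\end{equation}
it suffices to arrange
\begin{equation}\label{eq:convex}
c_\varphi(h)<8\delta,\qquad\max_j\max_{0\leq r\leq\pi/2}\|(\bar h-k)e^{irk}\xi^j\|<\eta/2.
\end{equation}
These conditions are convex in $h$ and open in $x$. By Remark \ref{rem:selection}, we need only solve them for a fixed $x$.

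Identify $M$ with a central summand of $B^{**}$. Then $\|[k,b]\|=\|[k,\bar b]\|$ for $b\in B$. Choose a bounded net of self-adjoint $h_\lambda\in B$ converging $\sigma$-strongly to $k$. For $a$ in a finite subset of $\F$, choose nets $b_{\lambda,a}\in B$ of norm at most $c_{\bar\varphi}(k)$ converging weak$^*$ to $[k,\varphi(a)]$. Then $[h_\lambda,\varphi(a)]-b_{\lambda,a}\to0$ weakly in $B$. Passing to convex combinations of tails makes this convergence hold in norm, and retains the strong convergence to $k$. As $\F$ is compact and the net is bounded, a sufficiently large finite subset yields \eqref{eq:convex}.
\end{proof}

\begin{cor}\label{cor:transitivity}
Let $\varphi_x\in\Emb(A,B)$, unitaries $v_x\in M$ and vectors $\xi_x^1,\dots,\xi_x^m$ be families. Let $\delta,\eta$ be tolerances with $c_{\bar\varphi_x}(v_x)<\delta(x)$. Then there are families of self-adjoint $h_x,h_x'\in B$, with $c_{\varphi_x}(h_x),c_{\varphi_x}(h_x')<13\delta(x)$, such that $w_x:=e^{ih_x'}e^{ih_x}$ satisfies $\|(\bar w_x-v_x)\xi_x^j\|<\eta(x)$ for all $j$.
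\end{cor}
\begin{proof}
Corollary \ref{cor:voiculescu} gives a family of isometries $s$ with $c_{\bar\varphi}(s)<\delta$ and $\|s^*\xi^j\|,\|s^*v\xi^j\|<\eta/8$. Apply Lemma \ref{lem:rotation} to $(s,v,\xi^j)$ and to $(s,1,v\xi^j)$, obtaining $h_1$ and $h_2$. Both $e^{i\pi\bar h_1/2}\xi^j$ and $e^{i\pi\bar h_2/2}v\xi^j$ are within $\eta/2$ of $sv\xi^j$. Put $h:=\pi h_1/2$ and $h':=-\pi h_2/2$.
\end{proof}

\section{State-preserving approximations}

In this section, $\sigma$ is a strongly faithful state on $A$. Our goal is to show that a unitary conjugate of an embedding which nearly preserves the state is close, in point-norm, to a nuclear u.c.p.\ map which preserves it exactly. State-preserving finite-rank approximations were studied by Eckhardt (\cite{Eckhardt}). He constructed them for homogeneous algebras under a faithfulness condition, and showed that they can fail to exist for a faithful state on $M_2\otimes C[0,1]$.

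\begin{defn}
For a hermitian functional $\mu$ on $A$, put
\begin{equation}
\|\mu\|_{[\sigma]}:=\inf\{r\geq0\mid-r\sigma\leq\mu\leq r\sigma\}\in[0,\infty].
\end{equation}
A c.p.\ map $\alpha:A\to M_k$ is \emph{dominated} if there is $C>0$ with $\|\alpha(a)\|\leq C\sigma(a)$ for all $a\geq0$.
\end{defn}

We have $\|\mu\|\leq\|\mu\|_{[\sigma]}$. If $\alpha$ is dominated, then every hermitian functional $f$ on $M_k$ satisfies
\begin{equation}\label{eq:robust}
\|f\circ\alpha\|_{[\sigma]}\leq C\|f\|.
\end{equation}

We use two classical facts. First, exact \ca s are locally reflexive (\cite[\S9.4]{BO}): the inclusion of a finite-dimensional operator system $E\subseteq A^{**}$ is a point-weak$^*$ limit of c.p.\ contractions $E\to A$. The second is Sakai's Radon--Nikodym theorem (\cite[Theorem 1.24.3]{Sakai}): if $\sigma\leq\chi$ are normal positive functionals on a von Neumann algebra $N$, then $\sigma=\chi(t\,\cdot\,t)$ for some $t\in N$ with $0\leq t\leq1$.

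\begin{prop}\label{prop:approx}
Let $\varphi\in\Emb(A,B)$, let $\omega_1,\dots,\omega_m$ be states on $B$ with $\omega_i\circ\varphi=\sigma$, and let $\eta>0$. There are a dominated c.p.\ map $\alpha:A\to M_k$ and a c.p.\ map $\beta:M_k\to B$ such that $\Phi:=\beta\circ\alpha$ satisfies
\begin{equation}\label{eq:approx}
d(\Phi,\varphi)<\eta,\qquad\|\omega_i\circ\Phi-\sigma\|_{[\sigma]}<\eta\quad(1\leq i\leq m).
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal C$ be the set of maps $\beta\circ\alpha$ as in the statement that satisfy the second condition in \eqref{eq:approx}. It is convex, so it suffices to show that $\varphi$ lies in its point-weak closure. For this purpose we may allow $\beta$ to take values in $B^{**}$. Indeed, such a $\beta$ is a point-weak$^*$ limit of c.p.\ maps into $B$, by Kaplansky's theorem applied to its Choi matrix, and \eqref{eq:robust} shows that the condition eventually persists.

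Represent $A$ on $\mathcal L:=\Hb_\sigma\otimes\ell^2$, and let $N:=A''\cong zA^{**}$, with $z$ a central projection. We also write $\sigma$ for the normal extension to $N$. Let $\mathcal L_0$ be the linear subspace of vectors whose vector functional is at most a multiple of $\sigma$. It contains $\pi_\sigma(A)'\xi_\sigma\odot\ell^2$, so it is dense by strong faithfulness. For $V:\mathbb C^k\to\mathcal L$, the map $V^*(\cdot)V$ is dominated exactly when the range of $V$ lies in $\mathcal L_0$.

\emph{Step 1.} There are $V_n:\mathbb C^{k_n}\to\mathcal L_0$ and c.p.\ maps $\beta_n:M_{k_n}\to B$, with $\omega_1\circ\beta_n$ faithful, such that $\Phi_n:=\beta_n(V_n^*\,\cdot\,V_n)$ satisfies
\begin{equation}
d(\Phi_n,\varphi)\to0,\qquad\|\omega_i\circ\Phi_n-\sigma\|\to0.
\end{equation}

Given a finite-dimensional operator system $E\subseteq A^{**}$, compose the maps $E\to A$ from local reflexivity with c.p.\ approximations $A\to M_k\to B$ of $\varphi$. Each resulting map $E\to M_k$ extends to a c.p.\ map on $A^{**}$, and this extension is a pointwise limit of normal c.p.\ maps. Hence $\varphi^{**}$ is a point-weak$^*$ limit of maps $\beta\circ\alpha^{**}$, with $\alpha:A\to M_k$ and $\beta:M_k\to B$ completely positive. In particular, $\beta\alpha(a)\to\varphi(a)$ weakly in $B$, and $\omega_i\beta\alpha\to\sigma$ weakly in $A^*$. Given $\eps>0$, convex combinations yield
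\begin{equation}
d(\beta\alpha,\varphi)<\eps,\qquad\|\omega_i\beta\alpha-\sigma\|<\eps.
\end{equation}

The summand $\alpha_s:=\alpha^{**}((1-z)\,\cdot\,)$ of $\alpha$ satisfies $\omega_i\beta\alpha_s(1)<\eps$. Since $A$ is faithfully represented in $N$, it is a pointwise limit of restrictions of normal c.p.\ maps on $N$. Replace $\alpha_s$ by such a restriction, keeping both estimates with $3\eps$ in place of $\eps$. Now $\alpha$ is normal on $N$, and by infinite multiplicity it has the form $V^*(\cdot)V$. Perturb $V$ in norm so that its range lies in $\mathcal L_0$, and add a small multiple of $\tr(\cdot)1_B$ to $\beta$. This completes Step 1.

\emph{Step 2.} Extend $\Phi_n$ to $N$ by the same formula. Suppressing $n$, put
\begin{equation}
\mu_i:=\omega_i\circ\Phi_n-\sigma,\qquad\chi:=\sigma+\frac2\eta\sum_i|\mu_i|,
\end{equation}
and choose $t\in N$ with $0\leq t\leq1$ and $\chi(t\,\cdot\,t)=\sigma$. Then $\|\mu_i(t\,\cdot\,t)\|_{[\sigma]}\leq\eta/2$. The functional $\nu:=\sigma-\sigma(t\,\cdot\,t)$ satisfies $0\leq\nu\leq\sigma$ and
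\begin{equation}\label{eq:nu}
\|\nu\|=\sigma(1-t^2)\leq\chi(1-t^2)=\chi(1)-1\xrightarrow{n\to\infty}0.
\end{equation}
As $\omega_1\Phi_n(t\,\cdot\,t)\leq(1+\eta/2)\sigma$ and $\omega_1\circ\beta_n$ is faithful, the range of $tV_n$ lies in $\mathcal L_0$.

Let $e\in B^{**}$ be the support of $\omega:=\sum_i\omega_i$. With $(t_1,t_2):=(t,1)$ and $(e_1,e_2):=(e,1-e)$, define
\begin{equation}
\Phi_n'(a):=\sum_{j,l=1}^2e_j\Phi_n(t_jat_l)e_l+\nu(a)1.
\end{equation}
This is the dominated map $a\mapsto[V_n^*t_jat_lV_n]_{j,l}\oplus\nu(a)$ followed by a c.p.\ map into $B^{**}$. Moreover, $\omega_i\circ\Phi_n'=\sigma+\mu_i(t\,\cdot\,t)$, so $\Phi_n'$ satisfies the second condition in \eqref{eq:approx}.

It remains to show that $\Phi_n'(a)-\Phi_n(a)\to0$ weak$^*$. For a normal state $f$ on $B^{**}$, give $N\odot B^{**}$ the Stinespring semi-inner product
\begin{equation}
\langle y\otimes b,y'\otimes b'\rangle:=f(b'^*\Phi_n(y'^*y)b).
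\end{equation}
For $\zeta:=1\otimes1$ and $\zeta':=t\otimes e+1\otimes(1-e)$, we have $f\Phi_n(a)=\langle a\zeta,\zeta\rangle$ and $f\Phi_n'(a)=\langle a\zeta',\zeta'\rangle+\nu(a)$. Also $\|\zeta-\zeta'\|^2=f(y_n)$, where $y_n:=e\Phi_n((1-t)^2)e$. These elements are positive and bounded, and \eqref{eq:nu} gives
\begin{equation}
\omega(y_n)\leq\sum_i(\sigma+\mu_i)(1-t^2)\to0.
\end{equation}
As $\omega$ is faithful and normal on $eB^{**}e$, it follows that $f(y_n)\to0$. Hence $f(\Phi_n'(a)-\Phi_n(a))\to0$.
\end{proof}

\begin{lemma}\label{lem:correction}
Let $\varphi\in\Emb(A,B)$, let $\rho_1,\dots,\rho_m$ be states on $B$, and let $\eps>0$. There is $\delta>0$ with the following property. If $\psi=\Ad(u)\circ\varphi$ for a unitary $u\in B$, and $d(\rho_i\circ\psi,\sigma)<\delta$ for all $i$, then there is a nuclear u.c.p.\ map $\Psi:A\to B$ with $d(\Psi,\psi)<\eps$ and $\rho_i\circ\Psi=\sigma$ for all $i$.
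\end{lemma}
\begin{proof}
A state in the span of other states is an affine combination of them, so we may assume that the $\rho_i$ are linearly independent. Choose self-adjoint $b_j\in B$ with $\rho_i(b_j)=\delta_{ij}$, and put $L:=\sum_j\|b_j\|$. Take $\eta>0$ such that $\eta':=(1+4L)\eta<\eps/4$.

Suppose the lemma fails for $\delta=1/n$, as witnessed by $u_n$ and $\psi_n$. Along a subnet, each $\rho_i\circ\Ad(u_n)$ converges weak$^*$ to a state $\omega_i$, and $\omega_i\circ\varphi=\sigma$. Let $\Phi$ be given by Proposition \ref{prop:approx}. By \eqref{eq:robust}, there is an $n$ such that $\Phi':=\Ad(u_n)\circ\Phi$ and $\mu_j:=\sigma-\rho_j\circ\Phi'$ satisfy $\|\mu_j\|_{[\sigma]}<2\eta$ for all $j$. Define
\begin{equation}
\Psi_0:=\Phi'+\sum_j\big(\mu_j(\cdot)b_j+2\eta\|b_j\|\sigma(\cdot)1\big).
\end{equation}
The $j$th summand equals
\begin{equation}
\tfrac12(2\eta\sigma+\mu_j)(\cdot)(\|b_j\|+b_j)+\tfrac12(2\eta\sigma-\mu_j)(\cdot)(\|b_j\|-b_j),
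\end{equation}
so $\Psi_0$ is completely positive and nuclear. Also $\rho_i\circ\Psi_0=(1+2\eta L)\sigma$ and $d(\Psi_0,\psi_n)\leq\eta'$. Thus $\Psi_1:=\Psi_0/(1+\eta')$ is contractive, and
\begin{equation}
\Psi:=\Psi_1+\sigma(\cdot)(1-\Psi_1(1))
\end{equation}
is a nuclear u.c.p.\ map with $\rho_i\circ\Psi=\sigma$ and $d(\Psi,\psi_n)\leq4\eta'<\eps$. This contradicts the choice of $\psi_n$.
\end{proof}

\section{Classification}

We first prove each of the two main theorems for a general unital codomain, in a form that involves no $KK$-theory. Theorem \ref{thm:KG} then supplies the invariant.

\subsection{Classification of spatial lifts}
In the proof of existence, the maps converge in norm while the unitaries converge $*$-strongly. Intertwinings in two topologies of this kind are used in \cite{FKK} and \cite{CSSWW}.

\begin{thm}\label{thm:lifts}
Let $\rho$ be a state on $B$ such that $M:=\pi_\rho(B)''$ is properly infinite and $\rho''$ is faithful. Let $\theta\in\Emb(A,M)$.
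\begin{enumerate}
\item Existence: for every $\varphi\in\Emb(A,B)$, there is a spatial lift $(\psi,u)$ of $\theta$ with $\psi$ asymptotically unitarily equivalent to $\varphi$. One can take $u$ in any strong neighborhood of $1$.
\item Uniqueness: let $(\varphi_1,u_1)$ and $(\varphi_2,u_2)$ be spatial lifts of $\theta$, with $\varphi_1$ and $\varphi_2$ asymptotically unitarily equivalent. Then the equivalence is implemented by a path $(w_t)$ such that $\bar w_tu_1\to u_2$ $*$-strongly.
\end{enumerate}
\end{thm}
\begin{proof}
The vector $\xi:=\xi_\rho$ is cyclic for $M'$, so it detects strong convergence of bounded nets in $M$.

Existence: we construct unitary conjugates $\varphi_n$ of $\varphi$ and unitaries $u_n\in M$ with
\begin{equation}\label{eq:induction}
d(\bar\varphi_n,\Ad(u_n)\circ\theta)<2^{-n}.
\end{equation}
Start with $\varphi_1:=\varphi$, using Corollary \ref{cor:voiculescu} a). Given $\varphi_n$ and $u_n$, the same corollary gives a unitary $u'$ with $d(\bar\varphi_n,\Ad(u')\circ\theta)<2^{-n-1}$. Then $v:=u'u_n^*$ satisfies $c_{\bar\varphi_n}(v)<2^{1-n}$. Corollary \ref{cor:transitivity}, for a single point, gives $w=e^{ih'}e^{ih}\in B$ with $c_{\varphi_n}(h),c_{\varphi_n}(h')<26\cdot2^{-n}$ and
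\begin{equation}
\|(\bar w-v)u_n\xi\|<2^{-n},\qquad\|(\bar w-v)\xi\|<2^{-n}.
\end{equation}
Put $\varphi_{n+1}:=\Ad(w^*)\circ\varphi_n$ and $u_{n+1}:=\bar w^*u'=\bar w^*vu_n$. Then \eqref{eq:induction} holds for $n+1$, and
\begin{equation}
\|(u_{n+1}-u_n)\xi\|<2^{-n},\qquad\|(u_{n+1}^*-u_n^*)\xi\|<2^{-n}.
\end{equation}
Hence $u_n$ converges $*$-strongly to a unitary $u\in M$.

The path $\Ad(e^{-irh}e^{-irh'})\circ\varphi_n$, for $0\leq r\leq1$, joins $\varphi_n$ to $\varphi_{n+1}$ and stays within $52\cdot2^{-n}$ of $\varphi_n$. The concatenated path therefore converges to a map $\psi\in\Emb(A,B)$ asymptotically unitarily equivalent to $\varphi$. Taking strong limits in \eqref{eq:induction} gives $\bar\psi=\Ad(u)\circ\theta$.

Finally, by Kaplansky's theorem there are unitaries $w\in B$ with $\bar w^*u$ arbitrarily close to $1$ in the strong topology. We may replace $(\psi,u)$ by $(\Ad(w^*)\circ\psi,\bar w^*u)$.

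Uniqueness: let $(z_t)_{t\geq0}$ be a unitary path in $B$ with $\Ad(z_t)\circ\varphi_1\to\varphi_2$. The unitaries $v_t:=\bar z_t^*u_2u_1^*$ satisfy $c_{\bar\varphi_1}(v_t)\to0$. Apply Corollary \ref{cor:transitivity} with $X=[0,\infty)$, the constant family $\varphi_1$, and the tolerances $\eta(t):=1/(1+t)$ and $\delta(t):=c_{\bar\varphi_1}(v_t)+\eta(t)$. We get a unitary path $(y_t)$ in $B$ with $c_{\varphi_1}(y_t)\to0$ and $\|(\bar y_t-v_t)\xi\|\to0$.

Put $w_t:=z_ty_t$. Then $\Ad(w_t)\circ\varphi_1\to\varphi_2$ and $\bar w_t\xi\to u_2u_1^*\xi$. So $\bar w_t\to u_2u_1^*$ strongly, and hence $*$-strongly, since these operators are unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:lifts}]
The unit of $B$ is properly infinite, so $\pi_\rho(B)''$ is properly infinite. Combine Theorems \ref{thm:KG} and \ref{thm:lifts}.
\end{proof}

\subsection{Classification of state-preserving embeddings}
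Recall that two states on $B$ are \emph{disjoint} if their central supports in $B^{**}$ are orthogonal.

\begin{thm}\label{thm:states}
Let $\rho_1,\dots,\rho_m$ be states on $B$ with each $\pi_{\rho_j}(B)''$ properly infinite. Let $\sigma_1,\dots,\sigma_m$ be strongly faithful states on $A$, and assume that $\rho_j$ and $\rho_l$ are disjoint whenever $\sigma_j\neq\sigma_l$. Put
\begin{equation}
\Emb_0:=\{\varphi\in\Emb(A,B)\mid\rho_j\circ\varphi=\sigma_j\text{ for all }j\}.
\end{equation}
For every separable subspace $X\subseteq\Emb(A,B)$, there is a continuous map $w$ from $X\times[0,\infty)$ to the unitary group of $B$ such that
\begin{enumerate}
\item $w(\varphi,t)=1$ if $t=0$ or $\varphi\in\Emb_0$;
\item as $t\to\infty$, the maps $\Ad(w(\varphi,t))\circ\varphi$ converge to an element of $\Emb_0$, uniformly in $\varphi$ for the metric $d$.
\end{enumerate}
In particular, the inclusion $\Emb_0\subseteq\Emb(A,B)$ is a weak homotopy equivalence, and $\Emb_0$ is a strong deformation retract if $B$ is separable.
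\end{thm}
\begin{proof}
Let $\rho$ be the average of the $\rho_j$. Then $M:=\pi_\rho(B)''$ is properly infinite, and each $\rho_j$ is the vector state of a unit vector $\xi^j\in\Hb_\rho$. Let $\Pc$ be the convex set of nuclear u.c.p.\ maps $\Psi:A\to M$ with $\langle\Psi(\cdot)\xi^j,\xi^j\rangle=\sigma_j$ for all $j$. For $\psi\in\Emb(A,B)$, put
\begin{equation}
\Delta(\psi):=\max_jd(\rho_j\circ\psi,\sigma_j)\leq d(\bar\psi,\Pc).
\end{equation}

For each distinct state $\sigma$ among the $\sigma_j$, let $z_\sigma\in M$ be the supremum of the central supports of the $\rho_j$ with $\sigma_j=\sigma$. These projections are orthogonal and sum to $1$, so $\sum_\sigma\sigma(\cdot)z_\sigma\in\Pc$. Apply Lemma \ref{lem:correction} to each $\sigma$, and combine the resulting maps $\Psi_\sigma$ as $\sum_\sigma z_\sigma\bar\Psi_\sigma$. This shows that, on each unitary orbit, $d(\bar\psi,\Pc)\to0$ as $\Delta(\psi)\to0$.

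Put $\eps_n:=4^{1-n}$ for $n\geq0$. The functions $\Delta(\psi)$ and $d(\bar\psi,\Pc)$ are $1$-Lipschitz, and unitary conjugation is isometric. Remark \ref{rem:selection} therefore gives tolerances $\delta_n$ on $X$ such that, for every unitary conjugate $\psi$ of $\varphi\in X$,
\begin{equation}\label{eq:threshold}
\Delta(\psi)<\delta_n(\varphi)\quad\Longrightarrow\quad d(\bar\psi,\Pc)<\eps_n.
\end{equation}

We construct families $\varphi_n$, indexed by $\varphi\in X$, such that $\varphi_n$ is a unitary conjugate of $\varphi$ and $d(\bar\varphi_n,\Pc)<\eps_n$. Since $\eps_0=4$, we can take $\varphi_0:=\varphi$. Suppose that $\varphi_n$ has been constructed. By Remark \ref{rem:selection}, there is a family $\Psi\in\Pc$ with $d(\bar\varphi_n,\Psi)<\eps_n$. Put $\eta:=\min\{\eps_n,\delta_{n+1}/15\}$. Proposition \ref{prop:voiculescu} and Corollary \ref{cor:voiculescu} give families of isometries $v,s\in M$ with
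\begin{equation}
d(v^*\bar\varphi_nv,\Psi)<\eta,\qquad c_{\bar\varphi_n}(s)<\eta,\qquad\|s^*\xi^j\|<\eta.
\end{equation}
By \eqref{eq:intertwine}, $c_{\bar\varphi_n}(v)<2\eps_n^{1/2}=2^{2-n}$, and also $\eta\leq2^{2-n}$. Lemma \ref{lem:rotation} yields a family of self-adjoint $h\in B$ satisfying \eqref{eq:rotation} and $c_{\varphi_n}(h)<2^{5-n}$.

For $0\leq t\leq\pi/2$, put $\psi_t:=\Ad(e^{-ith})\circ\varphi_n$. Let $a\in\F$. By \eqref{eq:rotation}, $\rho_j(\psi_t(a))$ is within $10\eta$ of $\langle\bar\varphi_n(a)\zeta,\zeta\rangle$, where $\zeta:=(\cos t)\xi^j+(\sin t)sv\xi^j$. The choice of $s$ and $v$ gives
\begin{equation}
|\langle\bar\varphi_n(a)sv\xi^j,\xi^j\rangle|<2\eta,\qquad|\langle\bar\varphi_n(a)sv\xi^j,sv\xi^j\rangle-\sigma_j(a)|<2\eta.
\end{equation}
The same estimates hold for $a^*$. Expanding the inner product, we obtain
\begin{equation}\label{eq:defect}
\Delta(\psi_t)<(\cos t)^2\Delta(\varphi_n)+14\eta.
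\end{equation}
Define the continuous angle $\tau:=\frac\pi2\min\{1,\Delta(\varphi_n)/\eta\}$ and put $\varphi_{n+1}:=\psi_\tau$. Then \eqref{eq:defect} gives $\Delta(\varphi_{n+1})<15\eta\leq\delta_{n+1}$. By \eqref{eq:threshold}, $d(\bar\varphi_{n+1},\Pc)<\eps_{n+1}$, which completes the induction.

With $\tau$ and $h$ from the $n$th step, define $w(\varphi,0):=1$ and
\begin{equation}
w(\varphi,n+r):=e^{-ir\tau h}w(\varphi,n)\quad(0\leq r\leq1).
\end{equation}
If $\varphi\in\Emb_0$, then every angle is zero, which proves a). On $[n,n+1]$, the conjugated maps stay within $2^{6-n}$ of $\varphi_n$, so they converge uniformly. The limit belongs to $\Emb(A,B)$, and it lies in $\Emb_0$ because $\Delta(\varphi_n)<\eps_n$. This proves b).

If $B$ is separable, take $X=\Emb(A,B)$. In general, let $X$ be the image of a disk, of any dimension $\geq0$, whose boundary maps into $\Emb_0$. The construction deforms the disk into $\Emb_0$ relative to its boundary, so the inclusion is a weak homotopy equivalence.
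\end{proof}

The count of path components below follows the pattern of Dadarlat's computation for Kirchberg algebras (\cite{Dadarlat}).

\begin{proof}[Proof of Theorem \ref{intro:states}]
Part a) and the first assertion of b) follow from Theorems \ref{thm:KG} and \ref{thm:states}. For the second assertion, it remains to count the path components of $\Emb(A,B)$ with class $\kappa$.

By \cite{Cuntz}, $K_1(B)$ is the group of path components of the unitary group of $B$. Each of its elements is represented by a unitary $u$ with $up=pu=p$ for some non-zero projection $p$. This group acts by conjugation on the components with class $\kappa$, and the action is transitive by Theorem \ref{thm:KG} b). Since the group is abelian, all stabilizers coincide. Hence $[u]_1$ lies in the stabilizer if and only if some $\psi$ of class $\kappa$ is joined by a path to $\Ad(u)\circ\psi$.

Such a path is the same as an element of $\Emb(A,T_u)$, where
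\begin{equation}
T_u:=\{f\in C([0,1],B)\mid f(1)=uf(0)u^*\}.
\end{equation}
The constant function $p$ is a full, properly infinite projection in $T_u$. A unitary path from $1$ to $u\oplus u^*$ identifies $T_u$ with a full corner of $C(\mathbb T,M_2(B))$. This gives
\begin{equation}
\KKn(A,T_u)\cong\KKn(A,B)\oplus\KKn(A,SB),
\end{equation}
with first coordinate given by evaluation at $0$, and the unit of $T_u$ has class $([1_B]_0,\pm[u]_1)$. By Theorem \ref{thm:KG} a), the path exists exactly when there is a unital class with first coordinate $\kappa$. This happens if and only if $[u]_1\in G_{A,B}$.

For the last statement, an isomorphism of pointed $K$-theory gives an isomorphism $\gamma:A\to B$ by the Kirchberg--Phillips theorem. Deform $\gamma$ and $\gamma^{-1}$ to state-preserving embeddings. Their two compositions are state-preserving and homotopic to the identity maps. By b), the homotopies can be chosen state-preserving. The converse is homotopy invariance of $K$-theory.
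\end{proof}

\subsection{Corollaries}\label{sec:corollaries}

\begin{proof}[Proof of Corollary \ref{intro:Otwo}]
The groups $\KKn(A,\Otwo)$ and $K_*(\Otwo)$ vanish, so a) follows from Theorem \ref{intro:states}.

In b), the conditions are necessary because $\Otwo$ is simple and exact. Conversely, suppose they hold. The representation of the exact algebra $A$ on the Hilbert space is nuclear. Composing it with a conditional expectation onto the injective algebra $M$ shows that the inclusion $A\to M$ is nuclear. A faithful normal state on $M$ restricts to a strongly faithful state $\rho$ on $\Otwo$, and $M$ is canonically isomorphic to $\pi_\rho(\Otwo)''$. Apply Theorem \ref{intro:lifts} with $\kappa=0$.
\end{proof}

\begin{cor}
Let $B$ be unital, simple and purely infinite, $\rho$ a state on $B$, and $\kappa\in\KKn(A,B)$ unital. Let $\Sigma$ be the set of states $\rho\circ\varphi$, where $\varphi\in\Emb(A,B)$ induces $\kappa$.
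\begin{enumerate}
\item If $\rho$ is strongly faithful, then $\Sigma$ is the set of strongly faithful states on $A$.
\item If $\rho$ is not faithful, then $\Sigma$ is the set of all states on $A$.
\end{enumerate}
\end{cor}
\begin{proof}
a) For $\varphi\in\Emb(A,B)$, the state $\rho''$ is faithful and normal on $\bar\varphi(A)''$. Its GNS representation identifies this algebra with $\pi_{\rho\circ\varphi}(A)''$, so $\rho\circ\varphi$ is strongly faithful. The converse is Theorem \ref{intro:states}.

b) Let $\sigma$ be a state on $A$. Represent $A$ faithfully and with infinite multiplicity on a separable Hilbert space, so that $\sigma$ is a vector state. The split extension $C:=A+\mathcal K$ is exact. Pull $\kappa$ back along $C\to A$, and realize this class by $\gamma\in\Emb(C,B)$. Then $\gamma|_A$ induces $\kappa$, and the image $p\neq0$ of a suitable rank-one projection satisfies $p\gamma(a)p=\sigma(a)p$.

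There is a non-zero projection $e\in B$ with $\rho(e)=0$. By \cite{Cuntz}, $1-e$ is unitarily equivalent to a subprojection of $p$, say $u^*(1-e)u\leq p$. Then $\rho\circ\Ad(u)\circ\gamma|_A=\sigma$.
\end{proof}

If $\rho$ is faithful but not strongly faithful, then $\Sigma$ lies between the strongly faithful states and the faithful states. We do not determine it in that case.

\begin{rem}
State-preserving unitaries do not suffice in Theorem \ref{intro:states}. Let $\rho$ be the KMS state for the gauge action on $\Otwo=C^*(s_1,s_2)$, whose centralizer is the UHF core. Take a unitary $u$ outside the core, and put $y:=s_1us_2^*$. The projections $p:=s_1s_1^*$ and $p':=\frac12(1+y+y^*)$ both have state $\frac12$, so they define state-preserving embeddings of $\mathbb C^2$. Only $p$ lies in the centralizer. Hence $p'$ is not a limit of conjugates of $p$ by state-preserving unitaries.

Nor can the homotopy equivalence be taken to be an isomorphism. Every unital Kirchberg algebra has strongly faithful states generating $B(\ell^2)$ and $B(\ell^2)\oplus B(\ell^2)$, obtained from one and from two inequivalent irreducible representations.
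\end{rem}

We end with the stably finite counterpart of the two existence results.

\begin{cor}\label{cor:finite}
Let $A$ be unital, separable and nuclear, and assume that it satisfies the UCT. Let $B$ be unital, simple, separable, nuclear and $\mathcal Z$-stable, and let $\rho$ be a state with $\pi_\rho(B)''$ properly infinite. Fix a morphism $\underline KT_u(A)\to\underline KT_u(B)$ of the total invariant of \cite{CGSTW} that takes traces on $B$ to faithful traces on $A$.
\begin{enumerate}
\item For every strongly faithful state $\sigma$ on $A$, the morphism is induced by a unital embedding $\varphi$ with $\rho\circ\varphi=\sigma$.
\item If $\rho$ is strongly faithful, the morphism is induced by a spatial lift of any given $\theta\in\Emb(A,\pi_\rho(B)'')$.
\end{enumerate}
\end{cor}
\begin{proof}
By \cite[Theorem B]{CGSTW}, the morphism is induced by a unital embedding. Apply Theorem \ref{thm:states} or Theorem \ref{thm:lifts} to this embedding. Approximately unitarily equivalent maps agree on $\underline KT_u$.
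\end{proof}

Proper infiniteness cannot be dropped from this corollary or from Theorem \ref{thm:states}. If $\pi_\rho(B)''$ has a non-zero finite summand, then so does $\pi_{\rho\circ\varphi}(A)''$ for every unital $\varphi$. This excludes, for example, every strongly faithful $\sigma$ with $\pi_\sigma(A)''\cong B(\ell^2)$.

\end{document}
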